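\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}

\title{Every automata network is isomorphic to\\ an almost feed-forward one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automata network is a map $f:Q^n\to Q^n$ over an alphabet of size $q$, and its interaction graph records the inputs read by each local function $f_i$. Renaming the configurations preserves the dynamics but changes this digraph. How sparse can it be made? It was known that one in-degree can be reduced to a constant depending on $q$, and that $\lfloor n^2/4\rfloor$ arcs may be unavoidable. We first remove the dependence on the alphabet: one in-degree can always be made at most $10$. We then show that, for fixed $q$, every network is isomorphic to one whose $i$th local function reads only the first $i+O(\sqrt{n\log n})$ inputs. Hence no dynamics forces a nearly complete interaction graph. In fact a single digraph with $(\frac12+o(1))n^2$ arcs carries all the dynamics, and the constant $\frac12$ is optimal for this property. For an individual network, we raise the lower bound to $(\frac13-o(1))n^2$ arcs.
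\end{abstract}

\section{Introduction}

Let $Q=\{0,\dots,q-1\}$ with $q\geq 2$. A map $f=(f_1,\dots,f_n)$ from $Q^n$ to itself is called an \emph{automata network}, or a \emph{Boolean network} if $q=2$, and $F(n,q)$ is the set of these maps. Two digraphs are attached to $f$. Its \emph{dynamics} $\Gamma(f)$ has an arc from each $x\in Q^n$ to $f(x)$. Its \emph{interaction graph} $G(f)$, on $[n]=\{1,\dots,n\}$, has an arc from $j$ to $i$ when $f_i$ depends on $x_j$. Much of the theory, motivated by models of gene and neural networks, deduces properties of the first digraph from the second; see the survey \cite{G20}.

\medskip
Call $f$ and $h$ \emph{isomorphic} if $h=\pi\circ f\circ\pi^{-1}$ for a permutation $\pi$ of $Q^n$. They then have the same dynamics up to renaming, but their interaction graphs may be unrelated. Following \cite{I}, let $\G(f)$ be the set of the digraphs $G(h)$ with $h$ isomorphic to $f$. Finding a sparse member of $\G(f)$ is a form of the classical state assignment problem \cite{H61}, for a machine with no input and no spare state.

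\medskip
Bridoux, Perrot, Picard Marchetto and Richard \cite{I} obtained three results on $\G(f)$. For $n\geq5$, it contains the complete digraph $K_n$, with $n^2$ arcs, unless $f$ is constant or the identity. It always contains a digraph whose minimum in-degree is bounded by a function of $q$. And for some $f$, all its members have at least $\lfloor n^2/4\rfloor$ arcs. More recently, Aracena et al.\ \cite{A26} studied the dynamics that can be realized with all in-degrees bounded, and Bridoux, Picard Marchetto and Richard \cite{II} found, over large alphabets, networks $f$ such that $\G(f)$ contains every digraph on $[n]$ with at least one arc.

\medskip
These results leave two problems open. The first concerns large alphabets. Must the bound on the minimum in-degree grow with $q$, and can $\G(f)=\{K_n\}$ hold for arbitrarily large $n$? The second concerns the quantity
\[
\alpha_q(n)=\max_{f\in F(n,q)}\ \min_{G\in\G(f)}\ (\text{number of arcs of }G).
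\]
For fixed $q$, the above gives $\lfloor n^2/4\rfloor\leq\alpha_q(n)\leq n^2-n+O(1)$, and we know of no better bounds. Can a dynamics force almost all the $n^2$ arcs? We answer these questions in the negative.

\begin{theorem}\label{thm:degree}
For all $n\geq1$, $q\geq2$ and $f\in F(n,q)$, some digraph in $\G(f)$ has a vertex of in-degree at most $3+\lceil\log_q81\rceil$. This bound never exceeds $10$, and it equals $4$ for $q\geq81$.
\end{theorem}

Together with the first result of \cite{I}, this gives the following, which was known only for $n$ large in terms of $q$.

\begin{corollary}
For $n\geq11$ and every $q\geq2$, we have $|\G(f)|=1$ if and only if $f$ is constant or the identity.
\end{corollary}

For the second problem we prove a normal form. Recall that every square matrix is similar to a Hessenberg matrix, that is, to a linear map whose $i$th output reads only the first $i+1$ inputs. Our main result is an analogue for arbitrary maps.

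\begin{theorem}\label{thm:main}
Fix $q\geq2$. There is $c=O(\sqrt{n\log n})$ such that every $f\in F(n,q)$ is isomorphic to a network $h$ in which each $h_i$ depends only on the inputs $x_j$ with $j\leq i+c$.
\end{theorem}

The digraph obtained does not depend on $f$. Say that a digraph $G$ on $[n]$ is \emph{$q$-universal} if, for every $f\in F(n,q)$, some member of $\G(f)$ is a subgraph of $G$. This notion is dual to that of \cite{II}: one digraph carries all the dynamics, instead of one dynamics fitting all the digraphs. Let $\mu_q(n)$ be the least number of arcs of a $q$-universal digraph, so that $\alpha_q(n)\leq\mu_q(n)$. Theorem~\ref{thm:main} turns out to be asymptotically optimal.

\begin{theorem}\label{thm:arcs}
For fixed $q\geq2$,
\[
\mu_q(n)=\left(\tfrac12+o(1)\right)n^2
\qquad\text{and}\qquad
\left(\tfrac13-o(1)\right)n^2\leq\alpha_q(n)\leq\left(\tfrac12+o(1)\right)n^2.
\]
\end{theorem}

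Thus neither of the previous bounds on $\alpha_q(n)$ is asymptotically tight. We do not determine the asymptotic value of $\alpha_q(n)$.

\medskip
Our starting point is the \emph{pre-image property} of \cite{II}. It is shown there that a $2$-nilpotent network can be realized with a single loop as soon as its numbers of pre-images are multiples of $q^{n-1}$ and its fixed point has enough of them: the sets of pre-images are renamed into unions of cylinders. So a missing dependency amounts to a divisibility condition on pre-image counts. (Divisibility is also used in \cite{I}, and as an obstruction in \cite{A26}.) For an arbitrary network, single configurations have no reason to satisfy such a condition. We use zero-sum theorems to gather them into blocks that do, at all scales at once. The main difficulty is that the blocks at a configuration are dictated by the blocks at its image, which is circular along long orbits. We break the circularity by showing that any system of blocks can be turned into any other in few steps, in the spirit of rearrangeable networks \cite{B65}.

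\medskip
Section~\ref{sec:def} fixes the notation and quotes two zero-sum theorems. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:lower} contains the lower bounds and the proof of Theorem~\ref{thm:arcs}. Section~\ref{sec:end} lists some questions.

\section{Basic definitions}\label{sec:def}

We write $\log$ for the binary logarithm and $X$ for the set $Q^n$ of \emph{configurations}. Loops count in in-degrees, and components of a digraph are weakly connected components. A configuration is \emph{periodic} if it lies on a cycle of $\Gamma(f)$.

\medskip
A \emph{numbering} is a bijection from $X$ to $\{0,\dots,q^n-1\}$. Writing numbers in base $q$, with the most significant digit first, turns it into a permutation $\pi$ of $X$, and so turns $f$ into the isomorphic network $h=\pi\circ f\circ\pi^{-1}$. An \emph{aligned interval} of length $q^m$ is a set of $q^m$ configurations with consecutive numbers, the first of which is a multiple of $q^m$. Two configurations lie in the same aligned interval of length $q^m$ exactly when their numbers share the first $n-m$ digits. Hence:
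\begin{itemize}
\item[$(\star)$] If $f$ sends each aligned interval of length $q^{n-d}$ into an aligned interval of length $q^{n-i}$, then $h_1,\dots,h_i$ depend only on $x_1,\dots,x_d$.
\end{itemize}

We use two results related to the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}. Subsequences need not be consecutive.

\begin{theorem}[Olson \cite{O69}]\label{thm:olson}
Let $m_1,\dots,m_r$ be powers of the same prime. Every sequence of at least $1+\sum_i(m_i-1)$ elements of $\Z_{m_1}\oplus\dots\oplus\Z_{m_r}$ has a non-empty subsequence of sum zero.
\end{theorem}

\begin{theorem}[Reiher \cite{R07}]\label{thm:reiher}
For every $m\geq1$, every sequence of $4m-3$ elements of $\Z_m\oplus\Z_m$ has a subsequence of length $m$ and sum zero.
\end{theorem}

\section{Minimum in-degree}\label{sec:degree}

We begin with the form of the pre-image property that suits an arbitrary network.

\begin{lemma}\label{lem:criterion}
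Let $f\in F(n,q)$ and $1\leq d\leq n$. Suppose that $X$ has a partition into $q$ sets $V_1,\dots,V_q$ of equal size such that each $|V_a\cap f^{-1}(V_b)|$ is a multiple of $q^{n-d}$. Then some digraph in $\G(f)$ has a vertex of in-degree at most $d$.
\end{lemma}

\begin{proof}
Choose a numbering in which each $V_a$ and each $V_a\cap f^{-1}(V_b)$ receives consecutive numbers. Each $V_b$ is then an aligned interval of length $q^{n-1}$, and each aligned interval of length $q^{n-d}$ lies in some $V_a\cap f^{-1}(V_b)$. Apply $(\star)$ with $i=1$.
\end{proof}

To find such a partition, we break the dynamics into small pieces by a standard separator argument.

\begin{lemma}\label{lem:separator}
Let $f\in F(n,q)$ and $s\geq1$. There is $H\subseteq X$ with $|H|\leq 2q^n/(s+1)$ such that each component of $\Gamma(f)-H$ has at most $s$ vertices, and is either a component of $\Gamma(f)$ or an in-tree whose root is sent into $H$.
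\end{lemma}

\begin{proof}
Consider a component of $\Gamma(f)$ with $z>s$ vertices. Put one vertex of its cycle in $H$; what is left is a union of in-trees. As long as some vertex is the root of a subtree with more than $s$ vertices, take a smallest such subtree, put its root in $H$, and set the subtree aside. Its other vertices form components of size at most $s$. In total, at most $1+z/(s+1)\leq 2z/(s+1)$ vertices of the component are put in $H$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:degree}}]
Let $d=3+\lceil\log_q81\rceil$. We may assume $n>d$. Put $N=q^n$, $m=q^{n-d}$ and $s=3q-1$, so that $N/m\geq81q^3$. Take $H$ from Lemma~\ref{lem:separator}, and call \emph{pieces} the components of $\Gamma(f)-H$.

\medskip
Mark one vertex in each piece: any vertex if the piece is a cycle, and otherwise a vertex with no pre-image in the piece. Two pieces are \emph{alike} if they have the same size and are both in-trees, both cycles, or both of neither form. Let $C$ be a piece with marked vertex $v$. The numbers of arcs from each of $\{v\}$, $C\setminus\{v\}$ to each of $\{v\}$, $C\setminus\{v\}$, $H$ are the same for all pieces alike to $C$. No arc joins two pieces.

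\medskip
A \emph{bundle} is a set of $m$ alike pieces such that the number of arcs from $H$ to its marked vertices and the number of arcs from $H$ to its unmarked vertices are both multiples of $m$. By Theorem~\ref{thm:reiher}, any $4m-3$ alike in-trees contain a bundle. Any $m$ alike pieces of the two other forms are a bundle, since they receive no arc from $H$. Take a maximal family of disjoint bundles, say $g$ of them, and let $H'$ be the set of vertices in none of these. Fewer than $6m$ pieces of each size are left over, so
\[
|H'|\leq |H|+3ms(s+1)\leq\frac{2N}{3q}+27q^2m\leq\frac Nq.
\]
In particular $g\geq N/(2sm)>qs$. Partition $X$ into \emph{atoms}: the set $H'$ and, for each bundle, the set of its marked vertices and the set of its unmarked vertices.

\begin{itemize}
\item[(1)] \emph{For all atoms $A,A'$, both $|A|$ and $|A\cap f^{-1}(A')|$ are multiples of $m$.}

If $A\neq H'$, each of the $m$ pieces of its bundle contributes equally to these numbers. Then $|H'|$ is a multiple of $m$, because $N$ is. If $A=H'\neq A'$, the arcs from $A$ to $A'$ all start in $H$, and we use the definition of a bundle. The case $A=A'=H'$ follows by subtraction.

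\item[(2)] \emph{The atoms can be packed into $q$ sets of size $N/q$.}

Put $H'$ in the first set, then insert the unmarked atoms one by one. Each has size less than $sm$. The total free space is always at least $gm>qsm$, since the marked atoms are still unplaced, so some set has room. At the end, the free space of each set is a multiple of $m$, and we fill it with the marked atoms, which have size $m$.
\end{itemize}
By (1), the sets given by (2) satisfy the hypothesis of Lemma~\ref{lem:criterion}.
\end{proof}

\section{Almost feed-forward networks}\label{sec:main}

Fix $n\geq1$ and $q\geq2$, and set
\[
T=4n^4(n\log q+2),\qquad u=\lceil\log 2T\rceil,\qquad t=\lceil\sqrt{nu}\,\rceil,\qquad \beta=q^t,\qquad L=\lfloor n/t\rfloor.
\]
For fixed $q$ we have $t=O(\sqrt{n\log n})$, so Theorem~\ref{thm:main} is contained in the following.

\begin{theorem}\label{thm:explicit}
Every $f\in F(n,q)$ is isomorphic to a network $h$ in which each $h_i$ depends only on the inputs $x_j$ with $j\leq i+7t$.
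\end{theorem}

There is nothing to prove unless $n>7t$, which we assume. Then $u\leq t^2/n<t$, and
\begin{equation}\label{eq:param}
Lu\leq t,\qquad \beta^L\leq q^n<\beta^{L+1},\qquad \beta\geq2T\geq12L+13,\qquad (L+2)^2\leq n^2.
\end{equation}
The proof has four steps.
\begin{itemize}
\item We introduce nested partitions, called tilings, whose blocks satisfy abstract divisibility conditions (Section~\ref{sec:tilings}).
\item We show that any tiling can be reached from any other in fewer than $n^2$ small steps (Section~\ref{sec:steering}).
\item We cut $\Gamma(f)$ into paths, and define the divisibility conditions by counting pre-images of paths (Section~\ref{sec:segments}).
\item We assemble nested partitions of $X$ that $f$ almost respects, and read a numbering from them (Section~\ref{sec:assembly}).
\end{itemize}

\subsection{Tilings}\label{sec:tilings}

Let $Y$ be a finite set and let $*$ be an extra point, which is never counted in sizes. A \emph{nest} on $Y$ is a sequence $P=(P_j)_{j\geq0}$ of partitions of $Y\cup\{*\}$, each refining the next, with a single block for $j>L$. The members of $P_j$ are the blocks of \emph{level} $j$. The one containing $*$ is the \emph{remainder}, and the others are \emph{proper}. A block of level $j$ is \emph{regular} if it is proper and has size $\beta^j$, and \emph{irregular} otherwise.

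For two nests on $Y$, we write $P\leq_e P'$ if $P_j$ refines $P'_{j+e}$ for all $j$. Note that remainders are then contained in remainders. The \emph{sum} of nests on disjoint sets is the nest on their union obtained, at each level, by keeping the proper blocks and merging the remainders. Sums preserve $\leq_e$.

A nest is \emph{$e$-tame} if, for all $j$, every block of level $j$ has size at most $\beta^{j+e}$, and every block of level $j+1$ contains at most one irregular block of level $j$. In a tame nest, the only irregular block of level $j$ inside the next remainder is the remainder itself. Hence a sum of at most $\beta$ nests that are $2$-tame is $3$-tame.

\medskip
Now let $\Omega$ be a set of size at most $q^n$. A \emph{null system} on $\Omega$ gives, for each $j\geq0$, a family of subsets called \emph{$j$-null}, which includes the empty set, such that:
\begin{itemize}
\item[(N1)] every subset is $0$-null, every $(j+1)$-null set is $j$-null, and the size of a $j$-null set is a multiple of $\beta^j$;
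\item[(N2)] if $A$ is $j$-null and disjoint from $B$, then $B$ is $j$-null if and only if $A\cup B$ is;
\item[(N3)] among any $2\beta$ disjoint $j$-null sets of size $\beta^j$, there are $\beta$ whose union is $(j+1)$-null.
\end{itemize}
Fix a null system until the end of Section~\ref{sec:steering}. A nest on $Y\subseteq\Omega$ is a \emph{filtration} if its proper blocks of level $j$ are $j$-null, for all $j$. It is a \emph{tiling} if, in addition, all its proper blocks are regular and its remainder of level $j$ has size at most $3\beta^j$, for all $j$. Tilings are $2$-tame.

\begin{lemma}\label{lem:tiling}
For every filtration $E$ of $Y$ there is a tiling $P$ of $Y$ with $P\leq_0E$. In particular, every $Y\subseteq\Omega$ has a tiling.
\end{lemma}

\begin{proof}
Let $P_0$ be the partition into singletons, and suppose that $P_j$ has been built and refines $E_j$. Let $B$ be a block of $E_{j+1}$. Using (N3), merge the proper blocks of $P_j$ inside $B$, $\beta$ at a time, into $(j+1)$-null sets, until fewer than $2\beta$ of them are left. The merged sets are blocks of $P_{j+1}$. Let $B'$ be what is left of $B$.

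If $B$ is proper, then $B'$ is $(j+1)$-null by (N2) and has size less than $2\beta^{j+1}$. By (N1), it is empty or has size $\beta^{j+1}$, and in the latter case we make it a block. If $B$ is the remainder, then $|B'|\leq(2\beta-1)\beta^j+3\beta^j\leq3\beta^{j+1}$, and $B'$ is the new remainder.

For the last assertion, take for $E$ the nest with one block at every level.
\end{proof}

\subsection{From one tiling to another}\label{sec:steering}

A subset of $Y$ need not meet the blocks of a tiling in null sets. We show that it does after a small correction.

\begin{lemma}\label{lem:extract}
Let $P$ be a tiling of $Y$ and let $Z\subseteq Y$. There is $Z'\subseteq Z$ with $|Z\setminus Z'|\leq2L|Y|/\beta^3$ such that, for all $j$ and all proper blocks $B$ of $P_{j+3}$, the set $Z'\cap B$ is $j$-null.
\end{lemma}

\begin{proof}
We build families $\mathcal T_j$ of disjoint $j$-null subsets of $Z$, each of size $\beta^j$ and inside a proper block of $P_{j+3}$, and we discard elements on the way. The family $\mathcal T_0$ consists of the singletons of $Z$ that lie in proper blocks of $P_3$. At step $j\geq1$, in each proper block of $P_{j+3}$, we merge members of $\mathcal T_{j-1}$, $\beta$ at a time, by (N3), until fewer than $2\beta$ are left. The merged sets form $\mathcal T_j$, and the members left over in these blocks are discarded. Let $Z'$ be the set of the elements of $Z$ that are never discarded.

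There are at most $|Y|/\beta^{j+3}$ proper blocks of level $j+3$. So step $j$ discards at most $2|Y|/\beta^3$ elements, and none if $j>L$. This gives the bound.

Let $B$ be a proper block of $P_{j+3}$. All the blocks of lower levels inside $B$ are proper. Hence, by induction on $j$, the elements of $Z\cap B$ that survive steps $1,\dots,j$ form a union of members of $\mathcal T_j$. Each later step discards a union of members of $\mathcal T_j$. So $Z'\cap B$ is such a union, and is $j$-null by (N2).
\end{proof}

By repeating this correction, we can sort $Y$ according to any given partition with few parts. Put $K=4\beta(L+1)+1$. By \eqref{eq:param}, we have $3K\leq\beta^2$.

\begin{lemma}\label{lem:sort}
Let $P$ be a tiling of $Y$, and let $Y$ be the disjoint union of $Z_1,\dots,Z_r$ with $r\leq4\beta$. There are filtrations $P=P^0,P^1,\dots,P^{L+2}$ of $Y$, each a sum of at most $K$ tilings, such that $P^{i+1}\leq_3P^i$ for all $i$, and $P^{L+2}$ is the sum of a tiling of $Z_1$, \dots, a tiling of $Z_r$.
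\end{lemma}

\begin{proof}
Call a set \emph{pure} if it is contained in some $Z_a$. For $0\leq i\leq L+1$, we build $P^i$ as the sum of at most $ri$ tilings of pure sets and of one tiling $E$ of a set $R_i$ with $|R_i|\leq|Y|/\beta^i$. We start with $R_0=Y$.

Given $P^i$, apply Lemma~\ref{lem:extract} to $E$ and to each $Z_a\cap R_i$. We obtain pure sets $Z'_1,\dots,Z'_r$. Let $R_{i+1}$ be the set of the other elements of $R_i$. Then
\[
|R_{i+1}|\leq4\beta\cdot2L|R_i|/\beta^3\leq|R_i|/\beta.
\]
Let $W$ be one of $Z'_1,\dots,Z'_r,R_{i+1}$. It meets every proper block of $E_{j+3}$ in a $j$-null set; for $R_{i+1}$ this follows from (N1) and (N2). So the traces of the partitions $E_{j+3}$, $j\geq0$, on $W\cup\{*\}$ form a filtration of $W$, and Lemma~\ref{lem:tiling} refines it into a tiling. The sum $E'$ of these $r+1$ tilings satisfies $E'\leq_3E$. We obtain $P^{i+1}$ from $P^i$ by replacing $E$ with $E'$.

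By \eqref{eq:param}, $R_{L+1}$ is empty. Hence $P^{L+1}$ is a sum of filtrations of $Z_1,\dots,Z_r$. Applying Lemma~\ref{lem:tiling} to each of them gives $P^{L+2}$.
\end{proof}

We now reach a prescribed tiling by sorting along its levels, from the coarsest to the finest.

\begin{lemma}\label{lem:steer}
Let $P$ and $S$ be tilings of $Y$, and let $\ell\geq n^2$. There are $2$-tame filtrations $P=P^1,P^2,\dots,P^\ell=S$ of $Y$ such that $P^{i+1}\leq_3P^i$ for all $i$.
\end{lemma}

\begin{proof}
Let $0\leq k\leq L+1$. Suppose that, for each block $B$ of $S_k$, we are given a filtration $P^B$ of $B\setminus\{*\}$ which is a sum of at most $K$ tilings. The associated \emph{$k$-patchwork} is the following nest on $Y$. At the levels $j\geq k$ it agrees with $S$. At a level $j<k$, its blocks are those of all the partitions $P^B_j$, where $*$ is deleted if $*\notin B$, and empty sets are ignored. The block coming from the remainder of $P^B_j$ is the \emph{local remainder} of $B$.

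\begin{itemize}
\item[(1)] \emph{A $k$-patchwork is a $2$-tame filtration.}

At the levels $j\geq k$ it agrees with a tiling, so let $j<k$. If $B$ is proper then it is $j$-null, and so is its local remainder, by (N2). The irregular blocks of level $j$ are local remainders, so they have size at most $3K\beta^j\leq\beta^{j+2}$. There is at most one of them in each $B$, and every block of level $j+1$ lies in some $B$.

\item[(2)] \emph{If each $P^B$ is replaced by some $\tilde P^B\leq_3P^B$, then the new patchwork is $\leq_3$ the old one.}

If $j+3<k$, the required refinement holds inside each $B$. Otherwise, level $j$ of the new patchwork refines $S_{j+3}$, which is level $j+3$ of the old one.

\item[(3)] \emph{Suppose that $k\geq1$ and that each $P^B$ is a sum of tilings $P^{B'}$, one for each block $B'\subseteq B$ of $S_{k-1}$. Then the $(k-1)$-patchwork of the $P^{B'}$ is $\leq_3$ the $k$-patchwork of the $P^B$.}

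At a level $j<k-1$, the proper blocks of the $P^{B'}$ belong to both patchworks, and the local remainder of $B'$ lies in that of $B$. At a level $j\geq k-1$, the new partition $S_j$ refines the old partition $S_{j+3}$.
\end{itemize}

Since $S_{L+1}$ has one block, $P$ is an $(L+1)$-patchwork made of one tiling. Suppose that we have reached a $k$-patchwork, with $k\geq1$, in which each $P^B$ is a tiling. Each $B$ contains at most $3\beta+1$ blocks of $S_{k-1}$. Apply Lemma~\ref{lem:sort} in all the $B$ simultaneously, with these blocks (without $*$) as parts. By (2) and (3), after $L+3$ steps we reach a $(k-1)$-patchwork in which each filtration is again a tiling. The only $0$-patchwork is $S$. The whole sequence has $(L+1)(L+3)+1=(L+2)^2\leq n^2$ terms, and we repeat the last one to obtain $\ell$ terms.
\end{proof}

\subsection{Segments and their pre-images}\label{sec:segments}

Fix $f\in F(n,q)$. We cut $\Gamma(f)$ as in the heavy path decomposition of a tree \cite{ST83}. The \emph{grade} of a periodic configuration is $\infty$. The grade of any other $x$ is $\lfloor\log\sigma(x)\rfloor$, where $\sigma(x)$ is the number of configurations whose orbit contains $x$, including $x$ itself. There are at most $n\log q+2$ grades, and the grade never decreases along an arc.

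Each $x$ has at most one pre-image of its own grade. This is clear if $x$ is periodic. Otherwise, two pre-images of grade $\rho$ would give $\sigma(x)>2^{\rho+1}$. So the arcs that preserve the grade split $X$ into disjoint paths and cycles, which we call \emph{chains}. The last vertex of a path is sent to a vertex of larger grade.

\medskip
We cut the chains into \emph{segments}, which are sequences $s=(s_1,\dots,s_\ell)$ with $f(s_{i+1})=s_i$. We call $s_1$ the \emph{head} and $s_\ell$ the \emph{tail}. A chain with fewer than $n^2$ vertices gives a single \emph{short} segment (a cycle is opened anywhere). Any other chain is cut into \emph{long} segments, with $n^2\leq\ell<2n^2$. For each segment, one of the following holds:
\begin{itemize}
\item[(a)] it is a short cycle, and its head is sent to its own tail;
\item[(b)] its head is sent to the tail of a long segment;
\item[(c)] its head is sent to a vertex of larger grade.
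\end{itemize}

Let $\Omega$ be the set of segments. The \emph{type} of a segment is the pair formed by its grade and its length. Its \emph{kind} is the pair $(\tau,i)$, where $\tau$ is its type and its head is sent to the $i$th vertex of some segment, which we call its \emph{successor}. There are at most $T$ kinds.

For $B\subseteq\Omega$ and a kind $a$, let $\phi_a(B)$ be the set of segments of kind $a$ whose successor is in $B$. For a word $w=a_1\cdots a_k$ of kinds, let $\phi_w=\phi_{a_k}\circ\dots\circ\phi_{a_1}$; the empty word gives the identity. For $j\leq L$, we declare $B$ to be \emph{$j$-null} if
\begin{equation}\label{eq:null}
q^{(j-k)(t-ku)}\ \text{ divides }\ |\phi_w(B)|\qquad\text{for every word $w$ of length $k<j$.}
\end{equation}
For $j>L$, only the empty set is $j$-null. The exponents are non-negative by \eqref{eq:param}. Longer words are more numerous, and \eqref{eq:null} compensates by asking less of them.

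\begin{lemma}\label{lem:null}
This is a null system on $\Omega$. Moreover, if $B$ is $(j+2)$-null, then $\phi_a(B)$ is $j$-null for every kind $a$.
\end{lemma}

\begin{proof}
Property (N1) is immediate, the empty word giving the condition on sizes. Property (N2) holds because $|\phi_w(B)|$ is additive in $B$.

\medskip
Property (N3) is vacuous for $j\geq L$, so let $j<L$. Consider the group
\[
A=\bigoplus_w\Z_{q^{t-|w|u}},
\]
where $w$ runs over the words with $1\leq|w|\leq j$. To a $j$-null set $B$, associate the element of $A$ whose coordinate at a word $w$ of length $k$ is $|\phi_w(B)|/q^{(j-k)(t-ku)}$. If $\beta$ disjoint $j$-null sets of size $\beta^j$ give elements of sum zero, then their union is $(j+1)$-null. So it is enough to show that any $2\beta-1$ elements of $A$ include $\beta$ of sum zero.

Let $p$ be a prime divisor of $q$, let $r$ be the largest power of $p$ dividing $q$, and let $A_p$ be the $p$-part of $A$. As $r^u\geq2T$, we have
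\[
\sum_w\left(r^{t-|w|u}-1\right)<r^t\sum_{k\geq1}(T/r^u)^k\leq r^t.
\]
Take $2r^t-1$ elements $g$ of $A_p$, and apply Theorem~\ref{thm:olson} to the elements $(g,1)$ of $A_p\oplus\Z_{r^t}$. We get a non-empty subsequence of sum zero whose length is a multiple of $r^t$, and hence equals $r^t$.

We combine the primes as in the proof of the Erd\H{o}s--Ginzburg--Ziv theorem. Suppose that any $2b-1$ elements of a group $A'$ include $b$ of sum zero, and that the same holds for $A''$ and $b'$. From $2bb'-1$ elements of $A'\oplus A''$, we can remove one after the other $2b'-1$ subsequences of length $b$ with sum zero in $A'$. Then $b'$ of these have total sum zero in $A''$. Since $\beta$ is the product of the numbers $r^t$, property (N3) follows.

\medskip
Finally, let $B$ be $(j+2)$-null. If $j+2>L$ then $B$ is empty, and so is $\phi_a(B)$. Otherwise, for a word $w$ of length $k<j$, the size of $\phi_w(\phi_a(B))=\phi_{aw}(B)$ is a multiple of $q^{(j+1-k)(t-(k+1)u)}$. This is enough, because
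\[
(j+1-k)(t-(k+1)u)-(j-k)(t-ku)=t-(j+1)u\geq0.\qedhere
\]
\end{proof}

\subsection{The numbering}\label{sec:assembly}

We extend $f$ by $f(*)=*$.

\begin{lemma}\label{lem:global}
There is a $3$-tame nest $P$ on $X$ such that, for all $j$, the proper blocks of level $j$ have sizes divisible by $\beta^j$, and $f$ sends each block of level $j$ into a block of level $j+3$.
\end{lemma}

\begin{proof}
For a type $\tau$ of length $\ell$, let $Y_\tau$ be the set of segments of type $\tau$, and for $1\leq i\leq\ell$ let $X_{\tau,i}=\{s_i: s\in Y_\tau\}$. These sets partition $X$, and there are at most $T\leq\beta$ of them. We will define $2$-tame filtrations $P^{\tau,i}$ of $Y_\tau$. Each is copied onto $X_{\tau,i}$ by the bijection $s\mapsto s_i$, and $P$ is the sum of the copies. Then $P$ is $3$-tame, and the condition on sizes follows from (N1). For the last condition, it is enough to ensure the following for every type $\tau$:
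\begin{itemize}
\item[(i)] $P^{\tau,i+1}\leq_3P^{\tau,i}$ for $1\leq i<\ell$;
\item[(ii)] the heads of the segments in a block of $P^{\tau,1}_j$ are sent into one block of $P_{j+3}$, and this block is the remainder if the first one is.
\end{itemize}

For each type of short cycles, choose a tiling of $Y_\tau$ and use it for all $i$. Then (i) is trivial, and (ii) follows from (a). For each type of long segments, choose an arbitrary tiling as $P^{\tau,\ell}$, the filtration of the tails.

\medskip
We treat the types other than short cycles by decreasing grade. Let $\tau$ be the current one. By (b) and (c), the head of each $s\in Y_\tau$ is sent into a set $X_{\tau',i}$ for which $P^{\tau',i}$ is already defined. Define a nest $E$ on $Y_\tau$ as follows. The proper blocks of $E_j$ are the non-empty sets $\phi_{(\tau,i)}(B)$, where $B$ is a proper block of level $j+2$ of an already defined $P^{\tau',i}$. All the other segments of $Y_\tau$ are in the remainder. In other words, $E_j$ is the pull-back of $P_{j+2}$ by the map $s\mapsto f(s_1)$.

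By Lemma~\ref{lem:null}, $E$ is a filtration. By Lemma~\ref{lem:tiling}, there is a tiling $P^{\tau,1}\leq_0E$, and it satisfies (ii). If $\tau$ is short, we put $P^{\tau,i}=P^{\tau,1}$ for all $i$. If $\tau$ is long, Lemma~\ref{lem:steer} connects $P^{\tau,1}$ to the tiling $P^{\tau,\ell}$ chosen in advance. In both cases (i) holds.
\end{proof}

Irregular blocks need not be aligned intervals. Tameness ensures that this costs only three more levels.

\begin{lemma}\label{lem:numbering}
Let $P$ be as in Lemma~\ref{lem:global}. There is a numbering of $X$ such that, for $j\leq L$, each aligned interval of length $\beta^j$ lies in a block of level $j$, and, for $j+3\leq L$, each block of level $j$ (without $*$) lies in an aligned interval of length $\beta^{j+3}$.
\end{lemma}

\begin{proof}
Order $X$ starting from the single block of level $L+1$. In each block of positive level, list the blocks of the level below one after the other, beginning with the irregular one if there is one. Order the blocks of level $0$ internally in any way. Every block then receives consecutive numbers.

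For $j\leq L$, the integer $\beta^j$ divides $q^n$ and the sizes of the proper blocks of level $j$, so it also divides the size of the remainder. Thus every block of level $j$ is a union of aligned intervals of length $\beta^j$. This proves the first assertion.

Now let $B_0\subseteq B_1\subseteq B_2\subseteq B_3$ be blocks of levels $j,\dots,j+3$, with $j+3\leq L$. If $B_i$ is regular for some $i\leq2$, then it is an aligned interval of length $\beta^{j+i}$, and we are done. Otherwise $B_0$ begins where $B_3$ begins, at a multiple of $\beta^{j+3}$, and $|B_0|\leq\beta^{j+3}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:explicit}}]
Let $h$ be the network given by the numbering of Lemma~\ref{lem:numbering}. By Lemmas~\ref{lem:global} and~\ref{lem:numbering}, whenever $j+6\leq L$, the map $f$ sends each aligned interval of length $q^{jt}$ into an aligned interval of length $q^{(j+6)t}$.

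Let $i\in[n]$. If $i>n-6t$ there is nothing to prove. Otherwise, let $j\geq0$ be the largest integer with $i\leq n-(j+6)t$. Then $j+6\leq L$, and by $(\star)$ the function $h_i$ depends only on the first $n-jt$ inputs. By the maximality of $j$, we have $n-jt<i+7t$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our examples have few non-fixed points, a feature known to force large in-degrees \cite{I,A26}. The underlying observation is the following.

\begin{lemma}\label{lem:cylinder}
Let $h\in F(n,q)$, $i\in[n]$ and $k\geq0$. Let $D\subseteq X$ be a set such that membership of $x$ in $D$ depends only on the pair $(x_i,h_i(x))$. If $0<|D|\leq q^k$, then $i$ has in-degree at least $n-k-1$ in $G(h)$.
\end{lemma}

\begin{proof}
If the in-degree is $d$, then membership in $D$ depends on at most $d+1$ coordinates. Hence $|D|\geq q^{n-d-1}$.
\end{proof}

A \emph{star} of $h$ is a set of configurations all sent to one of them, its \emph{center}. We also use the fact that at least $k$ coordinates are non-constant on any set of more than $q^{k-1}$ configurations.

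\begin{proposition}\label{pro:star}
For each $k\in[n]$ there is $f\in F(n,q)$ such that every digraph in $\G(f)$ has at least $k$ vertices of in-degree at least $n-k$. Consequently, $\mu_q(n)\geq\binom n2$.
\end{proposition}

\begin{proof}
Let $f$ consist of a star of size $q^{k-1}+1$ and of fixed points, and let $h$ be isomorphic to $f$. At least $k$ coordinates $i$ are non-constant on the star of $h$. For each of them, the set $\{x:h_i(x)\neq x_i\}$ is non-empty and has size at most $q^{k-1}$, so Lemma~\ref{lem:cylinder} applies.

It follows that, in a $q$-universal digraph, the $k$th largest in-degree is at least $n-k$ for every $k$. Summing over $k$ gives the bound.
\end{proof}

So Theorem~\ref{thm:main} is optimal vertex by vertex, up to the error term $c$. To improve the bound for a single network, we combine two scales.

\begin{proposition}\label{pro:third}
For all $n\geq3$ and $q\geq2$, we have $\alpha_q(n)\geq(n^2-2n-4)/3$.
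\end{proposition}

\begin{proof}
Let $k=\lfloor n/3\rfloor$. Let $f$ consist of a star of size $q^{2k-1}+1$, a disjoint cycle of length $q^{k-1}+1$, and fixed points. Let $h$ be isomorphic to $f$, and let $a$ be the center of its star.

At most $q^{2k}$ configurations are not fixed, and at least $2k$ coordinates are non-constant on the star. As in the previous proof, each of them has in-degree at least $n-2k-1$.

At least $k$ coordinates $i$ are non-constant on the cycle. For such an $i$, consider
\[
D=\{x: h_i(x)\neq x_i\text{ and }h_i(x)\neq a_i\}.
\]
This set avoids the star and the fixed points, so $|D|\leq q^k$. It is non-empty: along the cycle, coordinate $i$ takes some value other than $a_i$, and at some step it enters this value from a different one. By Lemma~\ref{lem:cylinder}, $i$ has in-degree at least $n-k-1$.

Therefore the number of arcs of $G(h)$ is at least
\[
k(n-k-1)+k(n-2k-1)=\frac{n^2-(n-3k)^2}3-2k\geq\frac{n^2-2n-4}3.\qedhere
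\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:arcs}}]
By Theorem~\ref{thm:main}, the digraph with an arc from $j$ to $i$ whenever $j\leq i+c$ is $q$-universal. Hence $\alpha_q(n)\leq\mu_q(n)\leq\binom{n+1}2+cn$, with $c=o(n)$. The lower bounds are Propositions~\ref{pro:star} and~\ref{pro:third}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{itemize}
\item
Can $c$ be an absolute constant in Theorem~\ref{thm:main}? Theorem~\ref{thm:degree} achieves this for the first coordinate. The value $c=0$ is impossible for $n\geq2$: if each $h_i$ reads only $x_1,\dots,x_i$, then no cycle length of $h$ has a prime factor larger than $q$. In our proof, the square root comes from the term $ku$ in \eqref{eq:null}, which is lost again at every level.

\item
Does $\alpha_q(n)/n^2$ converge, and to what value in $[\frac13,\frac12]$? The value $\frac12$ would require one network to produce the obstruction of Proposition~\ref{pro:star} at all scales, whereas Proposition~\ref{pro:third} does so at two.

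\item
The proof of Theorem~\ref{thm:main} relies on Olson's theorem, which we use only as an existence statement. Can the isomorphic network be computed in time polynomial in $q^n$?
\end{itemize}

\end{document}
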